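\documentstyle[prd,aps]{revtex}
\begin{document}

\title{A Universal Anomalous Action for Effective Chiral Theories\\
at High Temperatures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider constituent quarks coupled to a general matrix of scalar and
pseudoscalar mesons and to chiral gauge fields at temperature $T$.
The meson-dependent part of their odd-intrinsic-parity effective action is
obtained in closed form at lowest order in spatial gradients.
The formula is exact in the meson fields, in $T$ and in the time dependence,
and it is regular in the chirally symmetric phase.
It generates the static couplings to all orders in $1/T$, gives the frequency
dependence of $\pi\sigma\to\gamma\gamma$ and $KK\to\pi\pi\pi\sigma$, and
resolves a factor of five between earlier results for the latter.
\end{abstract}

\section{Introduction}

Pisarski \cite{pis1,pis2} observed that the anomalous interactions of mesons
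change their form near the chiral phase transition, although the axial anomaly
does not depend on temperature \cite{ito}. In a constituent quark model the
static amplitudes for $\pi^0\to\gamma\gamma$ and $KK\to\pi\pi\pi$ vanish with
the condensate, and amplitudes with an additional $\sigma$ take their place.
Baier, Dirks and Kober \cite{bdk} derived such couplings from the quark
determinant. Their method requires a separate analytic continuation for each
vertex, and they found no single functional to replace the Wess-Zumino-Witten
(WZW) action \cite{wzw}. Their five-meson coupling differs from Pisarski's by a
factor of five, and both calculations are restricted to the static limit.

Parts of this problem have been solved since. Salcedo \cite{sal98} obtained the
operators of lowest dimension at any $T$ for mesons on the chiral circle, where
the $\sigma$ is frozen; see also \cite{dunne}. General mass matrices have been
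treated at $T=0$, provided they are nowhere singular \cite{sal01,hks}. Recent
applications to dense matter start from the $T=0$ functional \cite{amano}.
Gelis \cite{gelis} showed that the soft limit of the thermal triangle diagram
depends on the kinematics, and Gelis and Tytgat \cite{gt} studied the nonstatic
$\pi^0\sigma\gamma$ vertex in two dimensions.

In this paper we derive the missing functional, Eq.~(\ref{main}) below. It holds
for any number of flavours, for complex mass matrices which may vanish, for
vector and axial gauge fields, and for arbitrary frequencies. Its only
approximation, within one loop, is the expansion in spatial gradients. To our
knowledge no such formula has been given before. The idea of expanding in
spatial derivatives while keeping the covariant time derivative exact is taken
from Salcedo's work in $2+1$ dimensions \cite{sal21}.

Sec.~\ref{lag} sets up the model and the expansion. In Sec.~\ref{det} we
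evaluate the determinant. The electromagnetic and hadronic couplings are worked
out in Secs.~\ref{em} and \ref{had}.

\section{Effective Chiral Lagrangians}\label{lag}

The quarks have $N_C$ colours and $N_f$ flavours, and are described by
\begin{equation}
{\cal L}=\overline\psi_L\, i{\not\!\!D}\psi_L+\overline\psi_R\, i{\not\!\!D}\psi_R
-\overline\psi_L M\psi_R-\overline\psi_R M^\dagger\psi_L ,
\end{equation}
where $M$ is a complex $N_f\times N_f$ matrix field. We keep this linear basis
throughout. Let $s_i$ and $\rho_i$ be Pauli matrices acting on the spin and on
the pair $(\psi_R,\psi_L)$. The one-particle hamiltonian is
\begin{equation}
H=-i\rho_3 s_iD_i+\hat M+V,\qquad
\hat M=\left(\begin{array}{cc}0&M^\dagger\\ M&0\end{array}\right),\qquad
D_i=\partial_i+A_i .
\end{equation}
The spatial and temporal gauge fields $A_i$ and $V$ are block diagonal, with
independent right- and left-handed blocks. The $A_i$ are antihermitian, and a
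chemical potential $\mu$ corresponds to $V=-\mu$.

In imaginary time $0\le x_4\le 1/T$ the quark operator is $\partial_4+H$.
Multiplying it by $i\rho_3$ and conjugating with ${\rm diag}(1,i)$ gives the
effective action
\begin{equation}\label{K}
\Gamma=\int dx_4\,d^3x\,{\cal L}_{eff}=N_C\ln\det{\cal D},\qquad
{\cal D}=s_iD_i+K,\qquad K=i\rho_3(\partial_4+V)+\hat M .
\end{equation}
Thus ${\cal D}$ is a three-dimensional Dirac operator whose mass $K(\vec x)$ is
itself an operator. It acts on chirality, on flavour and on antiperiodic
functions of $x_4$, and ${\rm Tr}$ will denote the trace over this space. The
eigenvalues of $i\partial_4$ are $\omega_n=(2n+1)\pi T$.

We take smooth fields of the form
\begin{equation}\label{cond}
M=M_0(\vec x)+M_1(x_4,\vec x),\qquad V=V_0(\vec x)+V_1(x_4,\vec x),\qquad
\sup\|M_1\|+\sup\|V_1\|<\pi T ,
\end{equation}
with $V_0$ hermitian. The size of $M_0$ and $V_0$ is not restricted, so both
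phases are covered, and all vertices follow by expanding in $M_1$, $V_1$ and
$A_i$. Condition (\ref{cond}) ensures that
\begin{equation}\label{G}
G=(K+i\vec s\cdot\vec p\,)^{-1}=\alpha-i\vec s\cdot\vec p\;R,\qquad
R=(p^2+K^2)^{-1},\qquad \alpha=KR
\end{equation}
exists and is bounded uniformly in $\vec p$. Indeed, for $M_1=V_1=0$ the
operator $\rho_3G^{-1}$ is $i\partial_4$ plus a time-independent antihermitian
matrix. Its inverse therefore has norm at most $1/\pi T$, and the Neumann series
in $M_1,V_1$ converges. The same is true if $M$ is replaced by $uM$,
$0\le u\le1$.

We denote by $\Gamma_{odd}$ the part of $\Gamma[M]-\Gamma[M=0]$ which contains
$\epsilon_{ijk}$. It comprises all odd-intrinsic-parity couplings of the mesons.
Each $D_i$ counts as one gradient, while time derivatives are not counted. By
rotational invariance $\Gamma_{odd}$ begins at third order, which is the order
we calculate; the corrections are of fifth order. The building blocks are the
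forms
\begin{equation}
\nabla K=[D_i,K]\,dx_i,\qquad F={\textstyle\frac12}F_{ij}\,dx_idx_j,\qquad
F_{ij}=[D_i,D_j].
\end{equation}
The first contains $D_iM$ and the electric fields, the second the magnetic
fields.

\section{The Quark Determinant at High Temperature}\label{det}

A change of $K$ at fixed $A_i$ produces
\begin{equation}\label{var}
\delta\Gamma=N_C\int d^3x\;{\rm Tr}\,[\delta K\,J(\vec x)],\qquad
J={\rm tr}_s\langle\vec x|{\cal D}^{-1}|\vec x\rangle ,
\end{equation}
where ${\rm tr}_s$ is the spin trace. The third-order part of $J$ is found in
four steps.

\begin{itemize}

\item Let $\vec y$ be the displacement from $\vec x$. At each $x_4$ we choose
the radial gauge $y_iA_i=0$, in which
\begin{equation}\label{FS}
{\cal D}=G^{-1}+y_i\nabla_iK+{\textstyle\frac12}s_i\,y_jF_{ji}+\ldots
\end{equation}
The omitted terms contain at least two factors of $y$, so their coefficients are
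symmetric in a pair of indices. At third order the coefficients in (\ref{FS})
carry three indices altogether. After the spin trace and the momentum integral
these can only be contracted with $\epsilon_{ijk}$. Hence the omitted terms do
not contribute.

\item We expand ${\cal D}^{-1}$ about $G$ and put
$y_a=i\partial/\partial p_a$. Second derivatives of a single $G$ are again
removed by $\epsilon_{ijk}$. To keep track of the operator ordering, a subscript
$l$ on a function of $K$ will mean that it stands to the right of exactly $l$ of
the factors $\nabla K$, $F$. With $\partial_a=\partial/\partial p_a$ define
\begin{equation}
S(0,1,2,3)=\int\frac{d^3p}{(2\pi)^3}\,\epsilon_{abc}\,
{\rm tr}_s\,G_0\,\partial_aG_1\,\partial_bG_2\,\partial_cG_3 .
\end{equation}
The matrix $s_i$ in (\ref{FS}) can be written as $\partial_iG_*$, where
$G_*=\vec s\cdot\vec p$ has the form (\ref{G}) with $\alpha_*=0$ and $R_*=i$.
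The three remaining terms are then
\begin{equation}\label{three}
J\,d^3x=\frac16\Big[\,iS(0,1,2,3)\,(\nabla K)^3+S(0,*,1,2)\,F\,\nabla K
+S(0,1,*,2)\,\nabla K\,F\,\Big].
\end{equation}

\item All three are evaluated by the identity
\begin{equation}\label{S}
S(0,1,2,3)=8\int\frac{d^3p}{(2\pi)^3}\,p^2\sum_{l=0}^3(-1)^l\,
\frac{\partial\alpha_l}{\partial p^2}\prod_{r\ne l}R_r .
\end{equation}
To prove it, note that terms with an even number of spin matrices contain no
second $\epsilon$ tensor and vanish, while a single spin matrix is traceless.
This leaves one factor $\alpha_l$ and three spin matrices, for which
$(-i)^3{\rm tr}_s\,s_as_bs_c=-2\epsilon_{abc}$. If $l\ge1$, the factor is
$\partial_a\alpha_l=2p_a\,\partial\alpha_l/\partial p^2$. The combination
$p_a\epsilon_{abc}$ removes the derivatives of the $R_r$, and
$\epsilon_{abc}\epsilon_{dbc}\,p_ap_d=2p^2$ gives the stated term. The case
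$l=0$ is reduced to $l=1$ by one integration by parts, which reverses the sign.

\item The integrals converge absolutely. By Sec.~\ref{lag}, $G$ is the free
massless propagator times a uniformly bounded operator. Since
$\partial_aG=-iGs_aG$, each term of (\ref{three}) contains at least five
propagators. H\"older's inequality bounds its trace norm by a constant times
$\sum_n(p^2+\omega_n^2)^{-5/2}$, which is integrable over $d^3p$. The only
discarded term with four propagators is the one with $\nabla F$, and its
meson-dependent part contains a fifth.

\end{itemize}

Inserting $\partial\alpha/\partial p^2=-\alpha R$ into (\ref{S}) we obtain
\begin{eqnarray}\label{Jexp}
J\,d^3x=-\frac{2i}{3\pi^2}\int_0^\infty dp\,p^4&\Big[&
(\alpha_0-\alpha_1+\alpha_2-\alpha_3)\,R\,\nabla K\,R\,\nabla K\,R\,\nabla K\,R
\nonumber\\
&&+(\alpha_0+\alpha_1-\alpha_2)\,R\,F\,R\,\nabla K\,R
+(\alpha_0-\alpha_1-\alpha_2)\,R\,\nabla K\,R\,F\,R\,\Big].
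\end{eqnarray}
In every term the sign of $\alpha_l$ is $-(-1)^r$, where $r$ is the number of
factors $\nabla K$ to its right. The terms therefore combine into
\begin{equation}\label{J}
J\,d^3x=\frac{2i}{3\pi^2}\int_0^\infty dp\,p^4\,
[\,{\cal R}_+K\,{\cal R}_-\,]_3,\qquad
{\cal R}_\pm=\frac1{p^2+K^2\mp\nabla K-F}\,,
\end{equation}
where $[\ \ ]_k$ selects the $k$-form in the geometric series.

It remains to integrate (\ref{var}) along $M\to uM$. Put
$\hat\nabla K=\nabla K+du\,\partial_uK$. Since ${\cal R}_+du=du\,{\cal R}_-$ and
the trace is cyclic, $du\,{\rm Tr}[\partial_uK\,{\cal R}_+K{\cal R}_-]_3$ is the
four-form that appears in our main result,
\begin{equation}\label{main}
\Gamma_{odd}=\frac{2iN_C}{3\pi^2}\int_{[0,1]\times{\bf R}^3}\;
\int_0^\infty dp\,p^4\;
{\rm Tr}\left[\,K\,\frac1{p^2+K^2-\hat\nabla K-F}\,\right]_4 .
\end{equation}
Here $K=i\rho_3(\partial_4+V)+u\hat M$ and the orientation is $du\,d^3x$.

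Eq.~(\ref{main}) has three properties which are needed in the symmetric phase.
First, it is analytic about $M=0$, so no auxiliary quark mass is required.
Second, it does not depend on the regularization: it is convergent, and a
Lorentz invariant counterterm with an $\epsilon$ tensor has dimension four even
without a factor $M$. Third, it is invariant under local
$U(N_f)_L\otimes U(N_f)_R$ transformations, which merely conjugate $K$ and $D_i$
by a unitary operator. The anomaly thus resides in $\Gamma[M=0]$ and does not
prevent the meson couplings from depending on $T$.

For hermitian $K$, a proper time representation turns the four-form in
(\ref{main}) into
\begin{equation}
\frac{iN_C}{4\pi^{3/2}}\int_0^\infty\frac{dt}{\sqrt t}\;
{\rm Tr}\left[K\exp(-tK^2+\sqrt t\,\hat\nabla K+F)\right]_4 .
\end{equation}
Up to normalization this is the eta form of Bismut and Cheeger \cite{bc} for the
Dirac operator $K$ on the thermal circle. The underlying superconnections
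\cite{quillen} are known to describe anomalies and Berry phases of fermions with
varying masses \cite{cfls,ks,co}. Our derivation does not rely on these results.

\section{Anomalous Electromagnetic Couplings}\label{em}

We begin with static fields, for which $i\partial_4$ may be replaced by
$\omega_n$. Reversing the signs of $\omega_n$ and $V$ takes $K$ into
$-\rho_3K\rho_3$, and hence reverses the sign of (\ref{main}). So
${\cal L}_{odd}$ is odd in $V$. Its linear term follows from (\ref{var}) and
(\ref{J}) with $\delta K=i\rho_3V$. At $V=0$ one has $K^2=\omega_n^2+\hat M^2$,
the term $\rho_3\omega_n$ of $K$ cancels in the frequency sum, and $J$ vanishes
for $M=0$. Up to $O(V^3)$ we find
\begin{equation}\label{stat}
{\cal L}_{odd}\,d^3x=-\frac{2N_C}{3\pi^2}\,T\sum_n\int_0^\infty dp\,p^4\;
{\rm tr}\,\rho_3V[\,{\cal R}_+\hat M\,{\cal R}_-]_3,\qquad
{\cal R}_\pm=\frac1{p^2+\omega_n^2-X_\pm}\,,
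\end{equation}
where $X_\pm=\pm\nabla\hat M+F-\hat M^2$ and ${\rm tr}$ runs over chirality and
flavour. For $\|M\|<\pi T$ this has the convergent expansion
\begin{eqnarray}\label{series}
{\cal L}_{odd}\,d^3x&=&-\frac{2N_C}{3\pi^2}\sum_{j+l\ge2}c_{j+l+2}\;
{\rm tr}\,\rho_3V\,[X_+^j\,\hat M\,X_-^l]_3,\nonumber\\
c_r&=&\frac{\Gamma(\frac52)\,\Gamma(r-\frac52)}{\Gamma(r)}\;
\frac{(2^{2r-5}-1)\,\zeta(2r-5)\;T}{(2\pi T)^{2r-5}}\,.
\end{eqnarray}
It gives the static couplings to any number of scalar and pseudoscalar mesons,
for photons as well as for vector and axial vector mesons.

For two flavours take $M=g(\sigma+i\vec\tau\cdot\vec\pi)$ and
$\phi_a=(\sigma,\vec\pi)$. With electrostatic potential $\Phi$, vector potential
$\vec a$ and charge matrix $Q=\frac16+\frac12\tau_3$, the gauge fields are
$V=eQ\Phi$ and $A_i=-ieQa_i$. Now $\hat M=g\phi_a\Lambda_a$, where the matrices
$\Lambda_a=(\rho_1,\rho_2\vec\tau)$ anticommute and obey
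$\Lambda_0\Lambda_1\Lambda_2\Lambda_3=-\rho_3$ and
$\Lambda_0\Lambda_3=i\rho_3\tau_3$. Hence $\hat M^2=g^2\phi^2\equiv m^2$ is a
number. Writing $\theta=\nabla\hat M$, we have
$[{\cal R}_+\hat M{\cal R}_-]_3=R^5{\cal A}+R^4{\cal B}$ with
\begin{equation}
{\cal A}=-\hat M\theta^3+\theta\hat M\theta^2-\theta^2\hat M\theta+\theta^3\hat M,
\qquad
{\cal B}=-\{F,[\hat M,\theta]\}-\hat MF\theta+\theta F\hat M .
\end{equation}
The first is totally antisymmetric in the $\Lambda_a$. The traces are
\begin{equation}
{\rm tr}\,\rho_3Q{\cal A}=\frac83\,g^4\,
\epsilon_{abcd}\,\phi_a\nabla\phi_b\nabla\phi_c\nabla\phi_d,\qquad
{\rm tr}\,\rho_3Q{\cal B}=-4eg^2\,\vec B\cdot\vec\jmath\;d^3x,
\end{equation}
where $\vec\jmath=\sigma\vec\nabla\pi^0-\pi^0\vec\nabla\sigma$ and
$\epsilon_{0123}=1$. After the $p$ integration
\begin{equation}\label{O4}
{\cal L}_{odd}=\frac{N_C\,e\Phi}{12\pi^2}\left[\,
ef_3\,\frac{\vec B\cdot\vec\jmath}{\phi^2}
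-\frac{f_5}6\,
\frac{\epsilon_{ijk}\epsilon_{abcd}\,\phi_aD_i\phi_bD_j\phi_cD_k\phi_d}{(\phi^2)^2}
\right],
\end{equation}
with
\begin{eqnarray}
f_3&=&\pi T\sum_n\frac{m^2}{(\omega_n^2+m^2)^{3/2}}
=\frac{7\zeta(3)}{4\pi^2}\,\frac{m^2}{T^2}+\ldots,\nonumber\\
f_5&=&\frac{3\pi T}2\sum_n\frac{m^4}{(\omega_n^2+m^2)^{5/2}}
=\frac{93\zeta(5)}{32\pi^4}\,\frac{m^4}{T^4}+\ldots
\end{eqnarray}
At $T=0$ both functions equal one, and (\ref{O4}) reduces to the
Goldstone-Wilczek \cite{gw} and WZW couplings. On the chiral circle $f_3$ is the
function found in \cite{sal98}. At high $T$ the two terms describe
$\pi^0\sigma\to\gamma\gamma$ and $\gamma\to\pi\pi\pi\sigma$, with the operator
structure found in \cite{pis2}. For constant $\sigma$ the first reproduces the
coupling of \cite{bdk}.

We turn to time-dependent fields, and let one of the photons be a uniform static
magnetic field $B$ along the 3-axis. Consider one flavour of charge $e_q$, with
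$V=0$ and with $M$ and $a_3$ depending only on $x_4$. Then $F$ commutes with all
other factors, and
$[{\cal R}_+K{\cal R}_-]_3=F\,\partial_{p^2}\{(\alpha_0-\alpha_1)R\,\nabla K\,R\}$.
For eigenvalues $k_0,k_1$ of $K$,
\begin{equation}
\int_0^\infty dp\,p^2(\alpha_0-\alpha_1)R_0R_1
=\frac\pi4\,\frac{{\rm sgn}\,k_0-{\rm sgn}\,k_1}{(k_0-k_1)^2}\,,
\end{equation}
where the right side is zero for equal signs. Since $\nabla K=[A,K]$ with
$A=A_3\,dx_3$, Eq.~(\ref{var}) becomes
\begin{equation}\label{sgn}
\delta\Gamma_{odd}=\frac{iN_C}{4\pi}\int F\;{\rm Tr}\,[A\;\delta\,{\rm sgn}K].
\end{equation}

Let $M$ and $M^*$ carry the frequencies $\nu_1$ and $\nu_2$, with time
dependence $e^{-i\nu x_4}$. The second-order term of ${\rm sgn}K$ is the second
divided difference of the sign function, taken at the unperturbed eigenvalues
$\pm(\omega_n+\nu_1+\nu_2,\,-\omega_n-\nu_1,\,\omega_n)$ and at those with
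$\nu_1\leftrightarrow\nu_2$, one for each chirality. The first divided
differences are summed by
\begin{equation}\label{h}
T\sum_n\frac{{\rm sgn}\,\omega_n+{\rm sgn}(\omega_n+\nu)}{2\omega_n+\nu}
={\rm const}-\frac{h(\nu)}\pi,\qquad
h(\nu)=\psi\Big(\frac12+\frac{|\nu|}{4\pi T}\Big),
\end{equation}
where $\psi$ is the digamma function. The divergent constant cancels in the
second difference. The electric field is $E=(\nu_1+\nu_2)a_3$, and the two
chiralities contribute equally:
\begin{equation}\label{MM}
{\cal L}_{odd}=-\frac{iN_Ce_q^2}{2\pi^2}\,
\frac{h(\nu_1)-h(\nu_2)}{(\nu_1+\nu_2)^2}\;M\,M^*\,E\,B .
\end{equation}
Adding the $u$ and $d$ quarks, with $M=g(\sigma\pm i\pi^0)$, gives the vertex in
the symmetric phase,
\begin{equation}\label{pisig}
{\cal L}^{2\gamma}=\frac{N_Ce^2g^2}{3\pi^2}\,
\frac{h(\nu_\pi)-h(\nu_\sigma)}{(\nu_\pi+\nu_\sigma)^2}\;
\pi^0\sigma\,\vec E\cdot\vec B .
\end{equation}

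This result can be checked without any gradient expansion, and the check also
allows momenta along $\vec B$. The nonzero Landau levels contribute equally for
$B$ and $-B$. The lowest level has density $|e_qB|/2\pi$ and is governed by the
two-dimensional operator $K+{\rm sgn}(e_qB)D_3$. As in the Schwinger model
\cite{schw}, the gauge field can be removed from the term of $\ln\det(K+D_3)$
quadratic in $M$. This replaces $M$ by $Me^{i\chi}$ and $M^*$ by
$M^*e^{-i\chi}$, where $(\partial_3^2+\partial_4^2)\chi=2e_qE$. The free term
has the kernel ${\rm const}-h(\nu,k)/2\pi$, with
\begin{equation}
h(\nu,k)=\frac12\sum_\pm\psi\Big(\frac12+\frac{|\nu|\pm ik}{4\pi T}\Big).
\end{equation}
Expansion to first order in $\chi$ reproduces (\ref{MM}), with $h(\nu)$ replaced
by $h(\nu,k)$ and the denominator by $(\nu_1+\nu_2)^2+(k_1+k_2)^2$. For static
fields $h(0,k)-h(0,0)\simeq7\zeta(3)k^2/16\pi^2T^2$, and one recovers the first
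term of (\ref{O4}) at high $T$.

The retarded vertex follows from $|\nu|\to-i\omega$. For mesons at rest with
energies $\omega\ll T$,
\begin{equation}\label{real}
{\cal L}^{2\gamma}\simeq\frac{iN_Ce^2g^2}{24\pi T}\;
\frac{\omega_\pi-\omega_\sigma}{(\omega_\pi+\omega_\sigma)^2}\;
\pi^0\sigma\,\vec E\cdot\vec B .
\end{equation}
It is generically larger than the static coupling by a factor of order
$T/\omega$, and it vanishes for equal energies. A related enhancement was found
for the triangle diagram \cite{gelis} and in two dimensions \cite{gt}. The local
operator $\pi^0\sigma\,\vec E\cdot\vec B/T^2$ of \cite{bdk} thus applies only to
static fields with constant $\sigma$.

\section{Anomalous Hadronic Couplings}\label{had}

We now switch off the gauge fields and put $M=m+i\varphi$, with $m=g\sigma$
constant and $\varphi$ hermitian. Then
\begin{equation}
K=i\rho_3\partial_4+m\rho_1+\varphi\rho_2,\qquad
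K^2=-\partial_4^2+m^2+\varphi^2+\rho_1\partial_4\varphi .
\end{equation}
A constant mass has no odd action, so we may integrate (\ref{var}) along
$\varphi\to u\varphi$. At fifth order in $\varphi$, the trace over chirality in
(\ref{main}) requires $m\rho_1$ from the factor $K$ and one insertion of
$\rho_1\partial_4\varphi$. With $R=(p^2-\partial_4^2+m^2)^{-1}$, the trace
becomes
\begin{equation}\label{five}
-2m\sum_{j=0}^4(-1)^j\,{\rm Tr}\;R\,(\hat\nabla\varphi\,R)^j\,
\partial_4\varphi\,R\,(\hat\nabla\varphi\,R)^{4-j},
\end{equation}
where $\varphi$ stands for $u\varphi$ and ${\rm Tr}$ no longer includes
chirality.

The sum in (\ref{five}) is the $dx_4$ component of ${\rm Tr}\,R(d\varphi\,R)^5$,
with $d$ acting on $(x_4,u,\vec x)$. Five one-forms may be permuted cyclically
without a sign. The extra $R$ can therefore be averaged over the five
propagators, where it acts as $-\frac15\partial/\partial p^2$. This replaces
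$p^4$ by $\frac3{10}p^2$. After the $u$ integration we have
\begin{eqnarray}\label{L5}
{\cal L}^{(5)}&=&\frac45\,N_C\,m\,I_5\;\epsilon^{\mu\nu\rho\lambda}\,
{\rm tr}\,\varphi\,\partial_\mu\varphi\,\partial_\nu\varphi\,
\partial_\rho\varphi\,\partial_\lambda\varphi,\nonumber\\
I_5&=&T\sum_n\int\frac{d^3p}{(2\pi)^3}\prod_{j=0}^4
\frac1{p^2+m^2+(\omega_n+\Omega_j)^2}\,.
\end{eqnarray}
Here $\partial_0=i\partial_4$ and $\epsilon^{0123}=1$. The $\Omega_j$ are the
partial sums of the meson frequencies, in the order of the trace.

At $T=0$ and $\Omega_j=0$ one has $I_5=1/(192\pi^2m^6)$, which gives the WZW
coefficient $N_C/(240\pi^2m^5)$. At high $T$, with $m=\Omega_j=0$, one has
$I_5=635\zeta(7)/(32768\pi^8T^6)$. Setting $\varphi=2g\Pi$ and
$\Pi=\vec\lambda\cdot\vec\pi/2$, we obtain
\begin{equation}\label{KK}
{\cal L}^{(5)}=\frac{127\zeta(7)\,g^6N_C}{256\pi^8T^6}\;\sigma\,
\epsilon^{\mu\nu\rho\lambda}\,{\rm tr}\,\Pi\,\partial_\mu\Pi\,\partial_\nu\Pi\,
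\partial_\rho\Pi\,\partial_\lambda\Pi .
\end{equation}
This is Pisarski's coefficient; that of \cite{bdk} is $-5$ times it. In
\cite{bdk} an auxiliary mass $m_0$ is introduced, and a chiral rotation yields a
vertex proportional to $(m_0+g\sigma)^{-5}$. It is multiplied by the thermal
factor $m_0^6$, so that the term linear in $\sigma$ is $-5g\sigma$. But a
constant $\sigma$ only shifts the quark mass. The thermal factor must be
$(m_0+g\sigma)^6$, and the linear term is $g\sigma$.

Pisarski \cite{pis2} expected that (\ref{KK}) can be written in a chirally
invariant form. Eq.~(\ref{main}) is such a form. It is nonlocal in time, and no
local Lorentz invariant lagrangian generated by a quark loop could replace it.
To see this, note that such a lagrangian would be a sum of traces of six
alternating factors $M$ and $M^\dagger$, four of them differentiated. Let the
other two be separated by $j$ differentiated factors. In the part linear in $m$,
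one of the two is $m$ and the other is $\pm i\varphi$. The two possibilities have
a relative sign $(-1)^{j+1}$ from the alternation of $M$ and $M^\dagger$, and a
further sign $(-1)^j$ from the cyclic reordering of the one-forms. They cancel,
so (\ref{KK}) never appears.

The frequency dependence in the symmetric phase can also be given in closed
form. Put $m=0$ in $I_5$, and let $w_j=i\Omega_j$ be distinct, with
$w_{lj}=w_l-w_j$. Summing over $n$ by residues gives
\begin{equation}
I_5=\frac1{8\pi^2}\int_{-\infty}^\infty dp\;p\tanh\frac p{2T}\;
\sum_j\prod_{l\ne j}\frac1{w_{lj}(2p+w_{lj})}\,.
\end{equation}
We decompose into partial fractions and use
$\int_{-L}^Ldp\,\tanh(p/2T)/(2p+i\nu)\to\ln(L/2\pi T)-h(\nu)$. The logarithms
cancel because the full integral converges, and
\begin{equation}\label{I5}
I_5=\frac1{8\pi^2}\sum_{j<l}
\frac{h(\Omega_l-\Omega_j)}{\prod_{r\ne j,l}w_{rj}\,w_{rl}}\,.
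\end{equation}
For the retarded vertex the $w_j$ are the partial sums of the real energies, and
$|\Omega_l-\Omega_j|\to-iw_{lj}$. For example, if four mesons each bring in the
energy $\omega\ll T$, then $w_j=j\omega$ and
\begin{equation}
I_5\simeq\frac i{2304\,\pi\,T\,\omega^5}\,.
\end{equation}
The strong $T^{-6}$ suppression of (\ref{KK}) is therefore special to the static
limit.

\section{Conclusions}

Eq.~(\ref{main}) plays the role of the WZW action for the linear sigma model at
any temperature. It is a single chirally invariant expression which remains
regular when the condensate vanishes. It contains the known static couplings,
their continuation to all orders in $1/T$, and their dependence on the
frequencies.

The result is of one-loop order and of lowest order in spatial gradients. After
continuation to real time it describes nonstatic fields whose momenta are small
compared with their energies. A general ratio of energy to momentum was covered
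only for momenta along a uniform magnetic field. For energies of order $gT$ or
less, the thermal quark mass must also be resummed \cite{gelis}. Both extensions
are needed for the dilepton rate from $\pi\sigma\to\gamma^*\gamma$ estimated in
\cite{bdk}. Eq.~(\ref{real}) shows that the static coupling is not a reliable
starting point for that rate.

\end{document}
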